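\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qp}{\Q_p}
\newcommand{\Zp}{\Z_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Ner}{\mathcal{A}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

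\begin{document}

\title[Quadratic Chabauty and Runge's method]{Quadratic Chabauty and Runge's
method: $S$-integral points on hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On an odd degree hyperelliptic curve whose Mordell--Weil rank equals its genus,
Balakrishnan, Besser and M\"uller constructed a Coleman function whose values on
the $p$-integral points lie in an explicit finite set. We prove that the same
function confines the $S$-integral points to an explicit finite set of $p$-adic
points, for every finite set of primes $S$. The new step controls denominators
by combining $q$-adic logarithms with Runge's method. The method applies in any
rank if one quotient of the Jacobian has rank at most its dimension. We also
lower the known bound for the fibres of the function from cubic to quadratic in
the genus.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

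When the Mordell--Weil rank $r$ of a curve over $\Q$ is smaller than its genus
$g$, the method of Chabauty~\cite{Cha41} and Coleman~\cite{Col85} confines the
rational points to the zeros of a $p$-adic abelian integral. Kim~\cite{Kim09}
proposed to reach higher ranks with iterated integrals, and he found such an
integral for the integral points of certain elliptic curves of rank
one~\cite{Kim10}. Balakrishnan and Besser~\cite{BB15} interpreted it as a local
$p$-adic height. With M\"uller~\cite{BBM16} they carried the construction over to
hyperelliptic curves.

Let $X$ be the smooth projective curve with affine equation
\begin{equation}\label{eq:curve}
  y^2=f(x),
\end{equation}
where $f\in\Z[x]$ is separable of degree $2g+1\ge3$. Let $J$ be its Jacobian and
$\UU$ the affine scheme over $\Z$ defined by~\eqref{eq:curve}. We take $f$ monic.
If the leading coefficient is $a$, the map $(x,y)\mapsto(ax,a^gy)$ reduces us to
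this case. For a point $P\ne\infty$ put
\[
  n_q(P)=\max\{0,-\tfrac12v_q(x(P))\},\qquad d(P)=\prod_q q^{n_q(P)}.
\]
We fix a prime $p$. We write $\log$ for the $p$-adic logarithm with $\log p=0$,
and $\ln$ for the real logarithm. Let $H\ge16$ be an upper bound for the absolute
values of the coefficients of $f$. Let $m_q$ be the number of components of
multiplicity one in the fibre at $q$ of the regular model used in~\cite{BBM16}.

For $r=g$, Theorem~1.1 of~\cite{BBM16} provides a Coleman function $\rho$ and a
finite set $T$, determined by the bad fibres, with
$\rho(\UU(\Z[1/p]))\subset T$. Now let $S$ be a set of $s$ primes and $\Z_S$ the
ring of $S$-integers. Each $q\in S$ other than $p$ adds the term
$-2g\,n_q(P)\log q$ to $\rho(P)$, and the theory of heights places no restriction
on the integer $n_q(P)$. There is a difficulty even for $S=\{p\}$, because
$\rho^{-1}(T)$ is infinite near $\infty$ (Remark~\ref{rem:infinite}).

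Accordingly, later work pays one equation for each inverted prime. Leonhardt,
L\"udtke and M\"uller~\cite[Theorem~A and the remarks following it]{LLM23}
obtain a finite locus in depth two when $s<g-r+\rho_f$, where $\rho_f$ is a
variant of the Picard number of $J$. If $r=g$ and $\End(J_{\bar\Q})=\Z$, this
forces $S=\emptyset$. Under a conjecture of Bloch and Kato their Theorem~C allows
$s\le g^2-g$. Quadratic Chabauty for rational points~\cite{BD18} needs extra
endomorphisms, and the finiteness theorem of Ellenberg and Hast~\cite{EH22} needs
integrals of unspecified depth.

We show that no condition on $S$ is necessary.

\begin{theorem}\label{introthm}
Suppose that $r\le g$. There are a Coleman function $\rho$ on
$X_{\Qp}-\{\infty\}$, built from single and double integrals, an integer $\delta$
and a set $T\subset\Qp$ with $\#T\le\prod_qm_q$, with the following property. For
every finite set of primes $S$, every $P\in\UU(\Z_S)$ satisfies $n_q(P)\in N_q$
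for all $q\in S$, and
\[
  \rho(P)\in T_S=\Bigl\{t-\delta\sum_{q\in S}n_q\log q\;:\;t\in T,\ n_q\in N_q\Bigr\}.
\]
Here $N_q$ is the set~\eqref{eq:Nq}, which is read off from the $q$-adic
logarithms of $J(\Q)$, and
\[
  \#N_q\le c\,\ln\ln H
\]
with $c$ depending only on $g$ and $S$. The conditions on $\rho$ and $n_p$ define
a finite subset of $X(\Qp)$.

If $X$ has good reduction at $p$ and the closure of $J(\Q)$ in $J(\Q_q)$ has
finite index for all $q\in S\cup\{p\}$, then $\rho$, the $N_q$ and $T_S$ can be
computed from a basis of $J(\Q)\otimes\Q$.
\end{theorem}

If the finite index condition fails, then Chabauty's method applies to all of
$X(\Q)$ at one of these primes. If it holds at $p$, then $\rho$ and $T$ are those
of~\cite{BBM16} and $\delta=2g$. One would like $\#N_q$ to be bounded
independently of $f$. This is false: for $g=1$ the order $\ln\ln H$ is attained
(Section~\ref{ex:g1}).

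Theorem~\ref{mainthm} is a more precise statement, in which $r$ is arbitrary and
we only assume that some non-zero quotient of $J$ has rank at most its dimension.
It shows that $2g+s+1$ values of each $n_q$ account for all $S$-integral points,
apart from points whose coordinates have numerator and denominator bounded by a
power of $H$.

In Theorem~\ref{boundthm} we bound the size of the $p$-adic locus. For
$S=\emptyset$, and $p$ odd, prime to the discriminant and satisfying the finite
index condition, the bound is
\[
  \frac{p-1}{p-2}\,\bigl((g+1)\,\#\UU(\F_p)+4g^2-2\bigr)\prod_qm_q .
\]
This improves the bound of Balakrishnan and Dogra~\cite[Theorem~1.3]{BD19}, which
has $8g^3$ in place of $4g^2$ and $2g+1$ in place of $g+1$.

As in~\cite{BBM16}, the content of the theorem is that the set of values is
written down without knowing the points. The set $\UU(\Z_S)$ is known to be
effectively finite by linear forms in logarithms, with logarithmic heights bounded
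by a power of $H$~\cite{BEG13}. For $g\ge2$ and $r\le g$, Yu, Yuan and
Zhou~\cite{YYZ26} prove $\#X(\Q)\le10^{13}g^{11}$. Neither result gives sets $N_q$
of the above kind or bounds a $p$-adic locus. Our argument has limits of its own.
It needs the rank hypothesis on a quotient, and we have not made $c$ explicit. It
also says nothing about the Chabauty--Kim locus of depth two, since we use global
information which that locus does not see.

The proof rests on two observations. First, if $r\le g$ and $n_q(P)$ lies outside
a small explicit set, then $[P-\infty]$ is divisible by a high power of $q$ in
$J(\Q)$. Second, a point divisible by $q^{s+1}$ lifts to an \emph{untwisted}
\'etale cover of $X$. The points above $\infty$ on this cover are torsion points
of $s+2$ different orders, so Runge's method applies to it, although it never
applies to $X-\{\infty\}$ itself. No Diophantine approximation is needed for
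finiteness. A theorem of Masser enters only in the estimate for $\#N_q$.

The pigeonhole form of Runge's method is due to Bombieri~\cite{Bom83}, and its use
on unramified covers to Levin~\cite{Lev08}, who treats all twists and therefore
needs many rational torsion points. For elliptic curves, the link between
denominators and $q$-adic logarithms is standard~\cite{Sma94}, and divisible
integral points were studied by Ingram~\cite{Ing09}. Passing to a quotient of $J$
follows~\cite{DLF21,BMS}, where the quotient must have Picard number at least two.

The last section contains the example showing sharpness and an example with an
elliptic quotient.

\section{The height on a quotient as a Coleman function}\label{sec:local}

From now on $\varpi\colon J\to A$ is a surjection onto a non-zero abelian variety
over $\Q$ such that
\begin{equation}\label{eq:rank}
  \rk A(\Q)\le\dim A .
\end{equation}
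Replacing $A$ by an isogenous variety, we assume that $\ker\varpi$ is connected.
Put $\pi(P)=\varpi([P-\infty])$, and let $w$ be the hyperelliptic involution.

For a prime $q$, let $\Log_q$ denote the logarithm of an abelian variety over
$\Q_q$. We call $q$ \emph{non-degenerate} if $\Log_qA(\Q)$ spans $\Lie A_{\Q_q}$.
By~\eqref{eq:rank}, the map $A(\Q)\otimes\Q_q\to\Lie A_{\Q_q}$ is then an
isomorphism. At a prime $p$ of bad reduction, Coleman functions are understood in
the sense of Vologodsky, as in~\cite{BBM16}.

Let $\XX$ be a regular model of $X$ over $\Z_q$ obtained by resolving the
singularities of the Weierstrass model without changing its regular locus. Since
$f$ is monic, the Weierstrass model is smooth along the section $\infty$, with
local parameter $z=x^g/y$. Hence the intersection number $(P\,.\,\infty)$ on $\XX$
is $n_q(P)$, and $v_q(z(P))=n_q(P)$ when this number is positive.

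\begin{proposition}\label{prop:rho}
There are a Coleman function $\rho$ on $X_{\Qp}-\{\infty\}$, an integer
$\delta\ge0$ and a set $T\subset\Qp$ with $\#T\le\prod_{q\ne p}m_q$ such that:
\begin{itemize}
\item[(i)] $\rho(P)+\delta\log d(P)\in T$ for all $P\in X(\Q)-\{\infty\}$;
\item[(ii)] $\rho$ is locally analytic and nowhere locally constant.
\end{itemize}
If $p$ is non-degenerate, then moreover $\rho\circ w=\rho$ and
\begin{equation}\label{eq:ode}
  \Bigl(\frac{d}{dx}\Bigr)^{g}\Bigl(y\,\frac{d\rho}{dx}\Bigr)=\frac{R(x)}{y^{2g-1}}
\end{equation}
for a polynomial $R\in\Qp[x]$ of degree exactly $2g^2-1$.
\end{proposition}

\begin{proof}
If $p$ is degenerate, choose a non-zero linear form $\ell$ on $\Lie A_{\Qp}$ which
kills $\Log_pA(\Q)$. Then $\rho=\ell\circ\Log_p\circ\,\pi$ is the integral of a
non-zero holomorphic form, and we take $\delta=0$ and $T=\{0\}$.

Let $p$ be non-degenerate. Choose a symmetric ample line bundle $L_0$ on $A$ and
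put $L=L_0^{\otimes2}$, rigidified at the origin. Since $\pi\circ w=-\pi$, we have
\[
  \pi^*L\cong\pi^*L_0\otimes w^*\pi^*L_0\cong\OO(\delta\cdot\infty),
  \qquad\delta=2\deg\pi^*L_0>0 .
\]
Let $\sigma$ be a section of $\pi^*L$ over $\Q$ with divisor $\delta\cdot\infty$.

We use the canonical $p$-adic height of Besser, M\"uller and
Srinivasan~\cite[Sections~2, 4 and~5]{BMS}. On the complement of the zero section
of $L$ there are a canonical valuation $v_{L,q}$ for each $q\ne p$, and a
log-function $\log_L$ over $\Qp$ in the sense of~\cite{Bes05}. The valuations are
locally constant and functorial in rigidified line bundles, and almost all of them
come from a model of $L$. For $a\in A(\Q)$ and any non-zero rational $u$ in the
fibre over $a$, the number
\[
  h_L(a)=\log_L(u)-\sum_{q\ne p}v_{L,q}(u)\log q
\]
is independent of $u$, and $h_L$ is a quadratic form on $A(\Q)$.

As $p$ is non-degenerate, $h_L=Q\circ\Log_p$ for a quadratic form $Q$ on
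$\Lie A_{\Qp}$. Put
\[
  \rho_0=Q\circ\Log_p\circ\,\pi-\log_L\circ\,\sigma,\qquad
  \rho=\tfrac12(\rho_0+\rho_0\circ w),\qquad \lambda_q=v_{L,q}\circ\sigma .
\]
We have $w^*\sigma=\pm\sigma$, so $\lambda_q\circ w=\lambda_q$. Therefore every
rational point $P\neq\infty$ satisfies
\begin{equation}\label{eq:away}
  \rho(P)=-\sum_{q\ne p}\lambda_q(P)\log q .
\end{equation}

Extend $L$ to a line bundle $\LL$ on the N\'eron model $\Ner$ of $A$ over $\Z_q$.
The difference between $v_{L,q}$ and the valuation defined by $\LL$ is a bounded
function $\epsilon$ on $A(\Q_q)$. The bundles $[2]^*\LL$ and $\LL^{\otimes4}$
differ by a vertical divisor, so $\epsilon(2a)-4\epsilon(a)$ depends only on the
component to which $a$ reduces. The same is then true of
\[
  \epsilon(a)=-\sum_{j\ge0}4^{-j-1}\bigl(\epsilon(2^{j+1}a)-4\epsilon(2^ja)\bigr).
\]
The map $\pi$ extends to a morphism from the smooth locus of $\XX$ to $\Ner$. There
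the divisor of $\sigma$, as a section of $\pi^*\LL$, is $\delta\cdot\infty$ plus a
vertical divisor. Hence $\lambda_q(P)-\delta n_q(P)$ depends only on the component
of $\XX$ met by $P$. It takes at most $m_q$ values, and it vanishes identically for
almost all $q$. With~\eqref{eq:away} and $\log p=0$, this proves~(i).

Let $B=\Qp[x,y]/(y^2-f)$ and $\partial=d/dx$. By the curvature formula for
log-functions (\cite[Proposition~2.7]{Bes05}, see~\cite[(2.2)]{BBM16}), the form
$d(\log_L\circ\,\sigma)$ is a regular form on $\Spec B$ plus a sum of terms
$\omega\int\eta$, with $\omega$ holomorphic on $X$ and $\eta$ regular on $\Spec B$.
The same then holds for $d\rho$. Thus
\[
  y\,\partial\rho=\varphi+\sum_{i=0}^{g-1}x^iF_i,\qquad
  \varphi\in B,\quad\partial F_i\in y^{-1}B .
\]
We have $\partial B\subset y^{-1}B$ and $\partial(y^{-j}B)\subset y^{-j-2}B$. Since
$\partial^gx^i=0$ for $i<g$, Leibniz's rule gives
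$\partial^g(y\,\partial\rho)=R/y^{2g-1}$ with $R\in B$. As $\rho$ is invariant
under $w$, so is $R$, and hence $R\in\Qp[x]$.

The function $\rho+\delta\log z$ is analytic and even at $\infty$. Therefore
$y\,\partial\rho$ has an expansion $\frac\delta2x^{g-1/2}(1+O(x^{-1}))$, and its
$g$-th derivative begins with a non-zero multiple of $x^{-1/2}$. It follows that
\[
  \deg R=-\tfrac12+\tfrac12(2g-1)(2g+1)=2g^2-1 .
\]
In particular $R\ne0$, which implies~(ii).
\end{proof}

\begin{remark}\label{rem:BBM}
For $A=J$ and $p$ non-degenerate we take for $\rho$ the function
of~\cite[(3.1)]{BBM16}, with $\delta=2g$. It is invariant under $w$, and
by~\cite[Theorem~2.2]{BBM16} it has the shape used in the last two paragraphs of
the proof. For (i), recall that $\rho(P)=-\sum_{q\ne p}h_q(P-\infty,P-\infty)$
by~\cite[(3.2)]{BBM16}. If $n_q(P)=0$, the term at $q$ depends only on the
component met by $P$, and it is zero on the component containing
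$\infty$~\cite[Proposition~3.3]{BBM16}. If $n_q(P)>0$, then $P$ meets that
component, and~\cite[Lemma~3.4]{BBM16} gives $(P\,.\,P)=-(2g-2)n_q(P)$ and
$(\infty\,.\,\infty)=0$. Hence $h_q(P-\infty,P-\infty)=2g\,n_q(P)\log q$.
\end{remark}

\begin{remark}\label{rem:infinite}
In that case $0\in T$ and $\rho=-2g\log z+O(z^2)$ near $\infty$. Substituting
$z=p^nu$ and applying Hensel's lemma at $u=1$, we find a zero of $\rho$ with
$n_p=n$ for every large $n$. So $\rho^{-1}(T)$ is infinite, and $n_p$ has to be
controlled even for $p$-integral points.
\end{remark}

\section{Application to $S$-integral points}\label{sec:integral}

We first define the sets $N_q$. From~\eqref{eq:curve} we get
$x^{-1}\in z^2+z^4\Z[[z^2]]$. Hence
\[
  -\frac{x^{g-1-j}\,dx}{2y}=-\frac{z\,dx}{2x^{j+1}}\in z^{2j}\bigl(1+z^2\Z[[z^2]]\bigr)\,dz
  \qquad(0\le j<g).
\]
A triangular change of basis over $\Z$ gives holomorphic forms
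$\eta_j\in(z^{2j}+z^{2g}\Z[[z^2]])\,dz$ for $0\le j<g$. We use them to identify
$\Lie J$ with $\Q^g$. For $n_q(P)\ge1$, termwise integration gives
\begin{equation}\label{eq:log}
  \Log_q[P-\infty]=\sum_{i\ge0}\frac{z(P)^{2i+1}}{2i+1}\,\mathbf{v}_i ,
\end{equation}
where $\mathbf{v}_i\in\Z^g$ and $\mathbf{v}_0,\dots,\mathbf{v}_{g-1}$ is the
standard basis.

Let $\Lambda_q$ be the kernel of $A(\Q)\to\Ner(\Z/q^2\Z)$. It is torsion-free and
of finite index in $A(\Q)$, and it contains $\pi(P)$ for every rational point with
$n_q(P)\ge2$. We define a non-zero linear map $M_q$ on $\Q_q^g$ as follows.
\begin{itemize}
\item If $q$ is non-degenerate, $M_q$ is $d\varpi$ followed by taking coordinates
  with respect to the logarithms of a basis of $\Lambda_q$.
\item If $q$ is degenerate, $M_q$ is $d\varpi$ followed by a non-zero linear form
  which kills $\Log_qA(\Q)$.
\end{itemize}
The valuation of a vector is the least valuation of its entries. Put
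\[
  \mu_{q,i}(n)=v_q(M_q\mathbf{v}_i)-v_q(2i+1)+(2i+1)n,\qquad
  \mu_q(n)=\min_{0\le i<g}\mu_{q,i}(n).
\]
Let $E_q$ consist of $0,1,\dots,g$ and of the integers $n\ge0$ at which this
minimum is attained twice. For an integer $K\ge0$ put
\begin{equation}\label{eq:Nq}
  N_q(K)=E_q\cup\{n\in\Z_{\ge0}\;:\;0\le\mu_q(n)\le K\}.
\end{equation}
The function $\mu_q$ has at most $g-1$ break points, is strictly increasing, and
takes integer values at integers. Therefore $\#N_q(K)\le2g+K+1$.

Let $T_S(K)$ be the set of all $t-\delta\sum_{q\in S}n_q\log q$ with $t\in T$ and
$n_q\in N_q(K)$. Let $\ZZ_S(K)$ be the set of $P\in X(\Qp)-\{\infty\}$ such that
$\rho(P)\in T_S(K)$, and such that $n_p(P)\in N_p(K)$ if $p\in S$ and $n_p(P)=0$ if
$p\notin S$. We write $h$ for the logarithmic Weil height and $\hat h$ for the
N\'eron--Tate height on $J$. Let $\lambda$ be the least value of $\hat h$ on the
non-torsion points of $J(\Q)$, with $\lambda=\infty$ if there are none.

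\begin{theorem}\label{mainthm}
Assume~\eqref{eq:rank}, and let $S$ be a set of $s$ primes. There are constants
$c_1,c_2,c_3$, depending only on $g$ and $S$, such that the following hold.
\begin{enumerate}
\item For every $K$ the set $\ZZ_S(K)$ is finite, and
  \[\#T_S(K)\le(2g+K+1)^s\prod_{q\ne p}m_q .\]
\item Let $P\in\UU(\Z_S)$. Either $n_q(P)\in N_q(s)$ for all $q\in S$ and
  $P\in\ZZ_S(s)$, or $h(x(P))\le c_1\ln H$.
\item Let $A=J$. If $K\ge s$ and $4^{K+1}\lambda>c_2\ln H$, then every
  $P\in\UU(\Z_S)$ has $n_q(P)\in N_q(K)$ for all $q\in S$ and lies in $\ZZ_S(K)$.
  The least such $K$ is at most $c_3\ln\ln H$.
\end{enumerate}
The constants $c_1$ and $c_2$ are effectively computable.
\end{theorem}

\begin{proof}
The points of $X(\Qp)-\{\infty\}$ with a given value of $n_p$ form a compact set.
On this set $\rho$ has finite fibres, by Proposition~\ref{prop:rho}(ii). This
gives~(1).

Let $P\in\UU(\Z_S)$ and $K\ge s$. If $n_q(P)\in N_q(K)$ for all $q\in S$, then
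$P\in\ZZ_S(K)$ by Proposition~\ref{prop:rho}(i). Otherwise Lemma~\ref{lem:div}
below shows that
\begin{equation}\label{eq:divisible}
  \pi(P)=q^{K+1}D
\end{equation}
for some $q\in S$ and some non-torsion $D\in A(\Q)$. In particular
$\pi(P)\in q^{s+1}A(\Q)$, and Proposition~\ref{prop:runge} gives
$h(x(P))\le c_1\ln H$. Taking $K=s$ proves~(2).

For (3) we apply two theorems on families of abelian varieties to the Jacobian of
the universal monic equation~\eqref{eq:curve}. The parameter of $X$ in this family
has height at most $\ln H$.

By the theorem of Silverman and Tate~\cite[Theorem~A]{Sil83}, the canonical height
in a family differs from a Weil height by at most a constant times one plus the
height of the parameter. The constant is effective. Since the Abel--Jacobi map is a
morphism of families, we get
\[
  \hat h([P-\infty])\le c(g)\bigl(h(x(P))+\ln H\bigr).
\]
So \eqref{eq:divisible} implies $4^{K+1}\lambda\le\hat h([P-\infty])\le c_2\ln H$,
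which is excluded by the assumption on $K$.

By Masser's theorem~\cite{Mas87}, the canonical height of a non-torsion point of
bounded degree in a family is bounded below by a positive constant times a negative
power of one plus the height of the parameter. Thus $\lambda\ge(\ln H)^{-c'(g)}$,
which gives the bound for $K$.
\end{proof}

\begin{lemma}\label{lem:div}
Let $P\in X(\Q)-\{\infty\}$ and suppose that $n_q(P)\notin N_q(K)$. Then $\pi(P)$
is a non-torsion element of $q^{K+1}A(\Q)$.
\end{lemma}

\begin{proof}
Put $n=n_q(P)$, so that $n>g$. Apply $M_q$ to~\eqref{eq:log}. The $i$-th term of the
resulting series has valuation $\mu_{q,i}(n)$.

Choose $i_0<g$ with $v_q(M_q\mathbf{v}_{i_0})$ minimal. Let $i\ge g$ and put
$j=i-i_0\ge1$. Since $\mathbf{v}_i$ is an integral combination of
$\mathbf{v}_0,\dots,\mathbf{v}_{g-1}$, we have
$v_q(M_q\mathbf{v}_i)\ge v_q(M_q\mathbf{v}_{i_0})$. Also
$v_q(2i+1)\le i\le g-1+j\le gj$. Hence
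\[
  \mu_{q,i}(n)-\mu_{q,i_0}(n)\ge2jn-gj>0 .
\]
Among the indices $i<g$ the minimum is attained once, because $n\notin E_q$. It
follows that $M_q\Log_q[P-\infty]$ has valuation exactly $\mu_q(n)$.

In particular this vector is non-zero, so $q$ is non-degenerate and $\pi(P)$ is not
torsion. As $n\ge2$, the point $\pi(P)$ lies in $\Lambda_q$, and
$M_q\Log_q[P-\infty]$ is its vector of integer coordinates. Thus $\mu_q(n)\ge0$ and
$\pi(P)\in q^{\mu_q(n)}\Lambda_q$. Finally, $n\notin N_q(K)$ forces $\mu_q(n)>K$.
\end{proof}

The same argument bounds the denominators themselves, with no reference to the
heights of generators of $J(\Q)$.

\begin{corollary}
Let $A=J$ and suppose that all $q\in S$ are non-degenerate. Let $e_q\ge0$ be least
such that $q^{e_q}M_q$ has entries in $\Z_q$. Then every $P\in\UU(\Z_S)$ satisfies
\[
  d(P)\le(\ln H)^{c_4}\prod_{q\in S}q^{e_q},
\]
with $c_4$ depending only on $g$ and $S$.
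\end{corollary}

\begin{proof}
Let $K$ be least as in Theorem~\ref{mainthm}(3), and suppose that
$n_q(P)>e_q+K+1$. The series~\eqref{eq:log} has valuation at least $n_q(P)$. So
$[P-\infty]$ is a non-zero element of $q^{K+1}\Lambda_q$. This
gives~\eqref{eq:divisible}, which we have excluded. Hence $n_q(P)\le e_q+K+1$ for
all $q\in S$, and $K\le c_3\ln\ln H$.
\end{proof}

\section{Heights of divisible points}\label{sec:runge}

The rank hypothesis is not used in this section.

\begin{proposition}\label{prop:runge}
Let $S$ be a set of $s$ primes, let $q$ be a prime, and put $k=q^{s+1}$. If
$P\in\UU(\Z_S)$ and $\pi(P)\in kA(\Q)$, then $h(x(P))\le c\ln H$, where $c$ is
effectively computable and depends only on $g$ and $k$.
\end{proposition}

\begin{proof}
We carry out Runge's method over a parameter space, so that the auxiliary functions
depend only on $g$ and $k$.

\emph{The cover.}
Let $\RR_0$ be the $\Q$-algebra generated by the coefficients of the generic monic
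polynomial of degree $2g+1$ and the inverse of its discriminant. Let $\JJ$ be the
Jacobian of the corresponding curve over $\RR_0$. The subgroups $G\subset\JJ[k]$ for
which $\JJ[k]/G$ has an element of order $k$ are parametrized by a finite \'etale
$\RR_0$-algebra $\RR$.

Over $\RR$, multiplication by $k$ factors through an isogeny
$\psi\colon\JJ/G\to\JJ$. Let $\YY$ be the pullback of $\psi$ to the curve under
$P\mapsto[P-\infty]$. It is a smooth projective curve over $\RR$ with geometrically
connected fibres~\cite[Proposition~9.1]{Mil86}. The preimage of $\infty$ in $\YY$ is
\[
  C=\ker\psi=C_0\sqcup C_1\sqcup\dots\sqcup C_{s+1},
\]
where $C_j$ consists of the points of exact order $q^j$. Each $C_j$ is finite
\'etale and surjective over $\Spec\RR$.

For the given curve take $G=(\ker\varpi)[k]$. Since $\ker\varpi$ is an abelian
variety, $J[k]/G\cong A[k]$. So the pair $(f,G)$ defines a homomorphism
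$\xi\colon\RR\to\Q$. For the same reason, $u\mapsto(ku,\varpi u)$ identifies $J/G$
with
\[
  \{(u,a)\in J\times A\;:\;\varpi u=ka\},
\]
and $\psi$ becomes the first projection. By hypothesis, $P$ therefore lifts to a
rational point $P'$ of the fibre $\YY_\xi$, and $P'\notin C$.

Each $b\in\RR$ is integral over $\RR_0$, so $h(\xi(b))\le c(b)\ln H$. Below, $v$
runs over the places of $\Q$, and $\gamma_v$ denotes a quantity of the form
\[
  \gamma_v=\varepsilon_v\max\{1,|\xi(b_1)|_v,\dots,|\xi(b_l)|_v\}^e .
\]
Here $\varepsilon_v=1$ for finite $v$, and $\varepsilon_\infty\ge1$, $e$ and the
$b_i\in\RR$ depend only on $g$ and $k$. We enlarge these data finitely many times.
We always have $\sum_v\ln\gamma_v\ll\ln H$.

\emph{The functions.}
For large $N$ the groups $H^1(\YY,\OO((N-1)C_j))$ vanish. Since $z$ is a local
equation for $C$, there is then a section $\phi_j\in H^0(\YY,\OO(NC_j))$ such that
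$z^N\phi_j$ restricts to $1$ on $C_j$. It defines a finite morphism
$\phi_j\colon\YY\to\PP^1_\RR$ with polar divisor $NC_j$. We claim:
\begin{itemize}
\item[(a)] if $|x(P)|_v\le1$, then $|\phi_j(P')|_v\le\gamma_v$ for all $j$;
\item[(b)] for every $v$ there is at most one $j$ with $|\phi_j(P')|_v>\gamma_v$.
\end{itemize}
The scheme $\YY-C$ is finite over $\Spec\RR[x]$, so $\phi_j$ is integral over
$\RR[x]$. This gives~(a).

For (b), fix $i$. Since $C-C_i$ is finite over $\RR$, there is a monic polynomial
$F\in\RR[t]$, of some degree $m\ge1$, such that $F(\phi_i)$ vanishes on $C-C_i$. The
complement $V$ of the zeros of $F$ in $\PP^1_\RR$ is affine, and its coordinate ring
is generated over $\RR$ by the functions $t^a/F(t)$ for $0\le a\le m$. For $j\ne i$,
the scheme $\phi_i^{-1}(V)$ is finite over $V$ and disjoint from $C_j$. Hence
$\phi_j$ is integral over
\[
  \RR\bigl[\phi_i^a/F(\phi_i)\;:\;0\le a\le m\bigr].
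\]
If $|\phi_i(P')|_v$ exceeds a suitable $\gamma_v$, the leading term of $F$ dominates
at $P'$. The displayed generators then have absolute value at most $1$ at $P'$ for
finite $v$, and at most $2$ for $v=\infty$. The integral equation now bounds
$|\phi_j(P')|_v$ for all $j\ne i$. After enlarging $\gamma_v$, this is~(b).

\emph{Conclusion.}
By (a) and (b), the inequality $|\phi_j(P')|_v>\gamma_v$ can hold only at the $s+1$
places of $S\cup\{\infty\}$, and for at most one $j$ at each of them. There are
$s+2$ indices, so for some $j$ it holds at no place. Then $\alpha=\phi_j(P')$
satisfies $h(\alpha)\le\sum_v\ln\gamma_v\ll\ln H$.

Let $\chi_j(x,t)\in\RR[x,t]$ be the characteristic polynomial of $\phi_j$ on the
finite locally free $\RR[x]$-module $\OO(\YY-C)$. The polynomial
$\xi(\chi_j)(x,\alpha)\in\Q[x]$ is the norm of $\alpha-\phi_j$, which is a non-zero
function on the integral curve $\YY_\xi$. So this polynomial is non-zero, and it
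vanishes at $x(P)$. Its degree is bounded in terms of $g$ and $k$, and its
coefficients have height $\ll\ln H$. Hence $h(x(P))\ll\ln H$.

The cover, the functions $\phi_j$ and the finitely many integral equations can be
computed from $g$ and $k$, so the constant is effective.
\end{proof}

\section{Computing the possible values of $\rho$ on $\UU(\Z_S)$}\label{sec:compute}

Take $A=J$ and $N_q=N_q(K)$, with $K$ as in Theorem~\ref{mainthm}(3). This gives all
of Theorem~\ref{introthm} except its last assertion. To prove that assertion,
suppose that $X$ has good reduction at $p$, that all primes of $S\cup\{p\}$ are
non-degenerate, and that a basis of $J(\Q)\otimes\Q$ is given. We proceed as
follows.
\begin{enumerate}
\item Compute $\rho$ and $T$ as in~\cite[Sections~3--5]{BBM16}; see
  Remark~\ref{rem:BBM}.
\item The points of $J(\Q)$ of bounded canonical height can be listed. A finite
  search therefore gives generators of $J(\Q)$, and $\lambda$ to any accuracy. From
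  this we obtain an admissible $K$ which exceeds the least one by at most $1$.
\item For $q\in S$, find a basis of the finite index subgroup $\Lambda_q$.
  Membership in $\Lambda_q$ is decidable, because the identity component of the
  N\'eron model is $\operatorname{Pic}^0_{\XX/\Z_q}$~\cite[9.5, Theorem~4]{BLR90}.
  One has to test whether a class extends to a line bundle on $\XX$ which has degree
  zero on all components and is trivial modulo $q^2$.
\item The matrix $M_q$ is the inverse of the matrix of logarithms of this basis. Its
  columns $M_q\mathbf{v}_i$ are non-zero, so their valuations are determined at
  finite precision. These valuations give $N_q(K)$, and hence $T_S(K)$.
\end{enumerate}
This completes the proof of Theorem~\ref{introthm}.

\begin{remark}
The set $T_S(s)$ does not involve the constants of Section~\ref{sec:runge}. It needs
only a subgroup of finite index in $J(\Q)$ which is saturated at the primes of $S$.
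The covers serve to exclude larger values of $K$. They have large degree, and we do
not claim that this part of the procedure is practical.
\end{remark}

\section{Bounds on the number of $S$-integral points}\label{sec:bounds}

In this section $p$ is odd, non-degenerate and prime to the discriminant of $f$. We
put $\kappa=(p-1)/(p-2)$ and $v=v_p$. The idea of passing from $\rho$ to an algebraic
function by a differential operator is due to Balakrishnan and Dogra~\cite{BD19}.
The gain here is that the single operator in~\eqref{eq:ode} serves on all residue
disks, and that $R$ has small degree. The following lemma is a variant of their
estimate for Newton polygons.

\begin{lemma}\label{lem:rolle}
Let $\OO$ be the ring of integers of a finite extension of $\Qp$. Let $F$ be a power
series over this field which converges for $|t|<1$, and let $u\in\OO[[t]]^\times$.
Write $uF'=\sum_nb_nt^n/n!$. Suppose that $F'\ne0$ and that $v(b_n)$ attains its
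minimum at some $n\le\nu$. Then $F$ has at most $\kappa(\nu+1)$ zeros with
$v(t)\ge1$.
\end{lemma}

\begin{proof}
Scale $F$ so that the minimum is $0$. The series $\sum c_nt^n/n!$ with $c_n\in\OO$
form a ring, which contains $u$ and $u^{-1}$. Hence $F=\sum a_nt^n/n!$ with
$a_n\in\OO$ for $n\ge1$. Some $a_{n_0}$ with $1\le n_0\le\nu+1$ is a unit, since
otherwise none of $b_0,\dots,b_\nu$ would be one.

In $F(pt)$ the coefficient of $t^{n_0}$ has valuation at most $n_0$. For
$n>\kappa n_0$ the coefficient of $t^n$ has valuation at least
$n-v(n!)>n/\kappa>n_0$. Strassmann's theorem gives the result.
\end{proof}

\begin{theorem}\label{boundthm}
Let $a\in\Qp$. The number of $P\in\UU(\Zp)$ with $\rho(P)=a$ is at most
\[
  \kappa\bigl((g+1)\,\#\UU(\F_p)+4g^2-2\bigr).
\]
For each $n\ge1$, the number of $P\in X(\Qp)$ with $n_p(P)=n$ and $\rho(P)=a$
satisfies the same bound with $p-1$ in place of $\#\UU(\F_p)$. Consequently
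\[
  \#\ZZ_S(K)\le\kappa\bigl(2p(g+1)+4g^2-2\bigr)(2g+K+1)^s\prod_{q\ne p}m_q .
\]
For $A=J$ and $K$ as in Theorem~\ref{mainthm}(3), this is a bound for
$\#\UU(\Z_S)$.
\end{theorem}

\begin{proof}
We cover the set in question by disks. On each disk we write $\rho-a=F(t)$, where $F$
converges for $|t|<1$ and the $\Qp$-points have $v(t)\ge1$. Let $\zeta$ be the number
of roots of $R$ in $\bar{\Q}_p$, counted with multiplicity, that lie in the image of
the open disk $|t|<1$ on the $x$-line.

On a non-Weierstrass residue disk we have $x=x_0+t$ and $y\in\Zp[[t]]^\times$. Write
$R/y^{2g-1}=\sum G_jt^j$. Then $v(G_j)$ is minimal at $j=\zeta$. Take $u=y$ in
Lemma~\ref{lem:rolle}. By~\eqref{eq:ode} we have $b_{j+g}=j!\,G_j$, so
$v(b_{j+g})\ge v(b_{\zeta+g})$ for $j\ge\zeta$. The lemma applies with
$\nu=\zeta+g$ and gives at most $\kappa(\zeta+g+1)$ zeros.

On a Weierstrass disk, let $\theta\in\Zp$ be the root of $f$. Over an unramified
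quadratic extension we can write $x=\theta+t^2$ and $y=tu$, with
$u\in\OO[[t^2]]^\times$. The series $F$ is even, and $y\,d\rho/dx=uF'/2$. Write
$Ru^{1-2g}=\sum G_jt^{2j}$, so that $v(G_j)$ is again minimal at $j=\zeta$. Since
$d/dx=(2t)^{-1}d/dt$, equation~\eqref{eq:ode} gives $b_{2j}=0$ and
\[
  b_{2j+1}=2^{g+1}\beta_jG_j,\qquad
  \beta_j=\frac{(2j+1)!}{(2j+1)(2j-1)\cdots(2j+3-2g)} .
\]
The quotient $\beta_{j+1}/\beta_j=(2j+2)(2j+3-2g)$ is an integer. So the lemma
applies with $\nu=2\zeta+1$ and gives at most
$\kappa(2\zeta+2)\le\kappa(2\zeta+g+1)$ zeros.

When we sum over the residue disks, each root of $R$ is counted at most twice. As
$\deg R=2g^2-1$, this proves the first bound.

The points with $n_p=n\ge1$ form $p-1$ disks. On each of them $x=p^{-2n}(x_0+t)$
with $x_0\in\Zp^\times$, and $y$ is a constant times a unit of $\Zp[[t]]$. The
argument for non-Weierstrass disks applies and gives the second bound.

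For the last bound, use $\#\UU(\F_p)\le2p$. If $p\in S$, the choice of $n_p$ does not
affect $T_S(K)$, because $\log p=0$. So each prime of $S$ contributes one factor
$2g+K+1$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Genus 1}\label{ex:g1}
We show that the order $\ln\ln H$ in Theorem~\ref{introthm} cannot be lowered. Fix a
non-empty set $S$. The curve $y^2=x^3-2$ has rank one. Let $P$ be a non-torsion
rational point on it with $n_q(P)\ge2$ for all $q\in S$. The formal logarithm gives
\[
  n_q(kP)=n_q(P)+v_q(k)\qquad(q\in S,\ k\ge1).
\]
For $j\ge1$ put $k_0=\prod_{q\in S}q^j$, and let $u$ be the part of $d(k_0P)$ which is
prime to $S$. If $k$ divides $k_0$, then $d(kP)$ divides $d(k_0P)$. Hence all the
points
\[
  \bigl(u^2x(kP),\,u^3y(kP)\bigr),\qquad k\mid k_0,
\]
are $S$-integral on the rank one curve $y^2=x^3-2u^6$.

On these points each $n_q$ with $q\in S$ takes $j+1$ values, and all $(j+1)^s$
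combinations occur. On the other hand $\ln u\le h(x(k_0P))\ll k_0^2$, so we may take
$H$ with $\ln\ln H\ll j$. Thus any sets $N_q$ with the property in
Theorem~\ref{introthm} have $\gg\ln\ln H$ elements in this family.

These equations are far from minimal. By Theorem~\ref{mainthm}(3), the size of $N_q$
is bounded in terms of $g$, $S$ and the ratio $(\ln H)/\lambda$. It therefore stays
bounded in any family in which $\lambda\gg\ln H$.

\subsection{Genus 2}
Let $a,b\in\Z$ be such that
\[
  f(x)=x\,(x^4+ax^3+bx^2+ax+1)
\]
is separable. The functions $u=x+x^{-1}$ and $v=y(x\pm1)/x^2$ map $X$ to the elliptic
curves
\[
  E_\pm\colon\ v^2=(u\pm2)(u^2+au+b-2),
\]
and $J$ is isogenous to $E_+\times E_-$. Suppose that $E_+$ has rank one. Then
Theorem~\ref{mainthm}(1) and (2) apply with $A=E_+$ and any $S$, whatever the rank
of $E_-$. The theorem of~\cite{BBM16} requires that rank to be one as well. The
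problem does not reduce to $S$-integral points on $E_+$, because $u$ has a pole at
$(0,0)$.

\end{document}
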